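\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sub}{\mathrm{Sub}}

\title[Permutation stability of wreath products]{Permutation stability of wreath products of abelian groups: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Levit and Lubotzky states that all invariant random subgroups of a permutational wreath product $B\wr_XQ$ of finitely generated abelian groups are co-sofic, so that the group is permutation stable. We give a short and elementary proof under a condition on the point stabilizers. It covers all standard wreath products, all $Q$-sets with at most two orbits, and every case in which the original construction can be carried out. Without some condition the theorem is false: we construct a counterexample with $Q=\ZZ^4$.
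\end{abstract}

\maketitle

\section{Introduction}

For two permutations $\sigma,\tau\in\mathrm{Sym}(n)$, let $d(\sigma,\tau)$ be the proportion of points at which they disagree.

\begin{definition}
A finitely generated group $G$ is \emph{permutation stable} if, whenever maps $f_n:G\to\mathrm{Sym}(n)$ satisfy $d(f_n(gh),f_n(g)f_n(h))\to0$ for all $g,h\in G$, there are homomorphisms $\rho_n:G\to\mathrm{Sym}(n)$ with $d(f_n(g),\rho_n(g))\to0$ for all $g\in G$.
\end{definition}

Finite groups \cite{GR} and finitely generated abelian groups \cite{AP} have this property. Most later examples come from \emph{invariant random subgroups}, that is, random subgroups whose law is unchanged by conjugation. Such a subgroup is \emph{co-sofic} if its law is a weak-$*$ limit of laws of invariant random subgroups of almost surely finite index.

\begin{theorem}[Becker--Lubotzky--Thom {\cite[Theorem 1.3]{BLT}}]\label{thm:BLT}
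For a finitely generated amenable group, permutation stability is equivalent to the co-soficity of all its invariant random subgroups.
\end{theorem}

Levit and Lubotzky \cite{LL} applied this criterion to the lamplighter group, whose invariant random subgroups had been studied in \cite{BGK}. Ishikura \cite{Ish} adapted their method to free metabelian groups. The Hilbert--Schmidt analogue for the lamplighter group is treated in \cite{LV}, and quantitatively in \cite{DV}.

\subsection*{Permutational wreath products}
Fix finitely generated abelian groups $B$ and $Q$ and a $Q$-set $X$ with finitely many orbits, and put
$$G=B\wr_XQ=Q\ltimes N,\qquad N=\bigoplus_{x\in X}B.$$
The main result of \cite{LL}, Theorem 1.4 there, asserts that all invariant random subgroups of every such $G$ are co-sofic.

In this generality the assertion is false, so we cannot prove it at full strength. We prove it under a hypothesis on $X$, and we show that some hypothesis is needed. Say that $S$ is \emph{virtually contained} in $S'$ if $[S:S\cap S']<\infty$.

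\begin{theorem}\label{thm:main}
Suppose that the point stabilizers of $X$ can be divided into two families, each totally ordered by virtual containment. Then all invariant random subgroups of $B\wr_XQ$ are co-sofic, and $B\wr_XQ$ is permutation stable.
\end{theorem}

This includes every standard wreath product $B\wr Q$, such as the lamplighter group and $\ZZ\wr\ZZ$. It also includes every $X$ with at most two orbits, and every $X$ when $Q$ has rank at most one.

Theorem \ref{thm:main} is a case of a statement about arbitrary $X$. Write $S_x\le Q$ for the stabilizer of $x\in X$, and $Q_H$ for the image in $Q$ of a subgroup $H\le G$.

\begin{definition}
A subgroup $R\le Q$ is \emph{admissible} if the vector space $(Q/R)\otimes\QQ$ has a basis such that the image of every $S_x$ spans a coordinate subspace.
\end{definition}

\begin{theorem}\label{thm:admissible}
An invariant random subgroup $H$ of $B\wr_XQ$ is co-sofic provided that $Q_H$ is almost surely admissible.
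\end{theorem}

Theorem \ref{thm:admissible} contains everything that the argument of \cite{LL} establishes for these groups. Indeed, the sets on which that argument rests exist only when $Q_H$ is admissible, see Remark \ref{rem:gap}.

\subsection*{A counterexample}

\begin{theorem}\label{thm:counter}
There is a $\ZZ^4$-set $X$ with finitely many orbits such that, for every non-trivial finitely generated abelian group $B$, the group $B\wr_X\ZZ^4$ has an invariant random subgroup that is not co-sofic. These groups are not permutation stable.
\end{theorem}

In particular, finitely generated metabelian groups need not be permutation stable. This answers a question raised in \cite{LL}.

\subsection*{Virtual retractions}
The proof of Theorem \ref{thm:admissible} has two steps. First, $Q_H$ almost surely acts on $N/(H\cap N)$ through a finite group, so we may assume that its orbits on $X$ are finite. Second, folding $X$ onto a large box gives a retraction of a finite index subgroup of $G$ onto a finitely generated virtually abelian group, where co-soficity is easy. We pull back along the retraction and conjugate at random.

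The first step is a variant of \cite[Propositions 5.3 and 5.4]{LL}. Folding lamps goes back to Gruenberg \cite{Gru} and is used in \cite[\S8, \S10]{LL}. Repeating a block at a random offset is the classical way to approximate a shift-invariant measure by periodic ones \cite{Par}. The simplification comes from applying a single homomorphism to the whole random subgroup, where \cite{LL} approximates its values one at a time. This removes the pointwise ergodic theorem, F{\o}lner transversals in $G$, Weiss and controlled approximations, Goursat triplets, and Hall's theorem on residual finiteness. Our only outside input is Theorem \ref{thm:BLT}, which serves to translate the conclusions into statements about stability.

The counterexample comes from local rules that force a slope to be a quadratic irrational, a familiar theme in aperiodic tilings \cite{Lev}. We make the rules tolerant to errors with the linearity test of Blum, Luby and Rubinfeld \cite{BLR} and its Fourier analytic form \cite{BCHKS}. The solution of the rules is a bracket polynomial. For positive results on periodic approximation of related sequences see \cite{CS}.

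\subsection*{Outline of the paper}
In \S\ref{sec:cosofic} we collect four elementary facts about co-soficity. The two steps above occupy \S\ref{sec:finite} and \S\ref{sec:retract}, which complete the proofs of Theorems \ref{thm:main} and \ref{thm:admissible}. The counterexample is built in \S\ref{sec:rules} and \S\ref{sec:counter}, independently of \S\ref{sec:finite} and \S\ref{sec:retract}.

\subsection*{Open problems and questions}
Which $Q$-sets $X$ give permutation stable groups? We do not know the answer when $Q$ has rank two or three, or when $X$ has three orbits.

\medskip
\emph{In \S\ref{sec:finite} and \S\ref{sec:retract} the group $Q$ is multiplicative and $N$ is an additive $\ZZ[Q]$-module, with $q\cdot m=qmq^{-1}$. The copy of $b\in B$ at $x\in X$ is $b_x$, and $B^{(Y)}\le N$ consists of the elements supported in $Y\subset X$. For a multiplicative abelian group $A$, the subgroup of $n$-th powers is $A^n$. References to \cite{LL} follow the arXiv version.}

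\section{Co-sofic invariant random subgroups}\label{sec:cosofic}

In this section $G$ is any countable group. Its subgroups form a compact metrizable space $\Sub(G)\subset\{0,1\}^G$. Weak-$*$ convergence of laws is tested on cylinder sets. Hence, if each $H_n$ has the law of $H$ and
\begin{equation}\label{eq:coupling}
\PP(g\in H_n\triangle K_n)\to0\qquad\text{for every }g\in G,
\end{equation}
then the random subgroups $K_n$ converge to $H$ in law.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Co-soficity is preserved by limits and by countable convex combinations of laws.
\item If $\varphi:G\to\Gamma$ is a homomorphism and $H$ is a co-sofic invariant random subgroup of $\Gamma$, then $\varphi^{-1}(H)$ is one of $G$.
\item Let $K$ be a co-sofic invariant random subgroup of a finite index subgroup $G_0\le G$. Let $t$ be uniform in a set of representatives for the cosets $G_0t$, and independent of $K$. Then $t^{-1}Kt$ is a co-sofic invariant random subgroup of $G$.
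\item Every invariant random subgroup $H$ of a finitely generated virtually abelian group is co-sofic.
\end{enumerate}
\end{lemma}

\begin{proof}
The co-sofic laws are the closure of a convex set, which gives (1).

The operations in (2) and (3) are continuous on laws and preserve finiteness of the index. They also preserve invariance. This is clear in (2). In (3), the law of $t^{-1}Kt$ for fixed $t$ depends only on $G_0t$, and right multiplication permutes these cosets.

For (4), let $A$ be an abelian normal subgroup of finite index. The invariant random subgroups $HA^{n!}$ have finite index, and it suffices to show that they decrease to $H$. Write an element of their intersection as $ha$ with $h\in H$ and $a\in A$. Then $a\in(H\cap A)A^{n!}$ for all $n$. Since $A/(H\cap A)$ is a finitely generated abelian group, $a\in H$.
\end{proof}

\section{The action on the quotient of the lamp group}\label{sec:finite}

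Return to $G=Q\ltimes N$. A subgroup $H\le G$ normalizes $H\cap N$, so $Q_H$ acts on $N/(H\cap N)$. The kernel of this action is
$$C_H=\{q\in Q_H:(q-1)N\le H\}.$$

\begin{lemma}\label{lem:finite}
If $H$ is an invariant random subgroup of $G$, then $[Q_H:C_H]<\infty$ almost surely.
\end{lemma}

\begin{proof}
Fix $g\in G$ with image $q\in Q$. Put $M=(q-1)N$ and $L=H\cap N$. The $N$-conjugates of $g$ are the elements $mg$ with $m\in M$. Conjugating $H$ by $N$ preserves its law and does not change $L$. So, conditionally on $L$, the events $\{mg\in H\}$ with $m\in M$ all have the same probability. Two of them are disjoint unless $m-m'\in L$. If $M/(M\cap L)$ is infinite, their common probability must therefore be zero. As $G$ is countable, almost surely $M/(M\cap L)$ is finite for every $g\in H$.

For such $g$, let $e$ be the order of $M/(M\cap L)$, and let $a$ be the order of $q$ as an automorphism of this group. Then $1+q+\dots+q^{ae-1}$ acts on it as $e(1+q+\dots+q^{a-1})$, that is, as zero. Hence
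$$(q^{ae}-1)N=(1+q+\dots+q^{ae-1})M\le L.$$
Thus the finitely generated abelian group $Q_H/C_H$ is torsion, and so finite.
\end{proof}

\section{Retractions in permutational wreath products}\label{sec:retract}

\begin{prop}\label{prop:fold}
Let $R\le Q$ be admissible, with finite orbits on $X$. Then every invariant random subgroup $H$ of $G$ that is almost surely contained in $R\ltimes N$ is co-sofic.
\end{prop}

\begin{proof}
\emph{Coordinates.} After rescaling, the basis witnessing admissibility is the image of some $v_1,\dots,v_d\in Q$. Let $J(x)$ index the basis vectors spanning the subspace associated with $S_x$. If $j\in J(x)$, some power of $v_j$ lies in $RS_x$. Since $Rx$ is finite, a further power lies in $S_x$. There are only finitely many stabilizers, so after replacing the $v_j$ by powers we have $v_jx=x$ whenever $j\in J(x)$.

Let $V=\langle v_1,\dots,v_d\rangle\cong\ZZ^d$. Then $RV=R\times V$ has finite index in $Q$. If $r\prod_jv_j^{n_j}$ fixes $x$, where $r\in R$, then $n_j=0$ for all $j\notin J(x)$, and so $r$ fixes $x$ as well. Therefore
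\begin{equation}\label{eq:orbit}
RVx\cong Rx\times\ZZ^{\{1,\dots,d\}\setminus J(x)}.
\end{equation}
Here $R$ acts on the first factor, and $v_j$ shifts the $j$-th coordinate if $j\notin J(x)$ and acts trivially otherwise.

\emph{The retraction.} Choose a finite set $Z$ of representatives for the $RV$-orbits in $X$, and put
$$D_n=\{v_1^{n_1}\cdots v_d^{n_d}:0\le n_j<n\},\qquad Y_n=RD_nZ.$$
The set $Y_n$ is finite and $R$-invariant, so $\Gamma_n=R\ltimes B^{(Y_n)}$ is finitely generated and virtually abelian. Reducing the coordinates in \eqref{eq:orbit} modulo $n$, with base points in $Z$, gives a map $f_n:X\to Y_n$. It is the identity on $Y_n$, and $f_n(rvx)=rf_n(x)$ for $r\in R$ and $v\in V^n$. Since $B$ is abelian, the formulas
$$\varphi_n(rv)=r,\qquad\varphi_n(b_x)=b_{f_n(x)}$$
define a homomorphism $\varphi_n$ from $G_n=RV^n\ltimes N$ to $\Gamma_n$. It is the identity on $\Gamma_n$.

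\emph{The approximation.} Let $T$ be a transversal for $RV$ in $Q$. Then $TD_n$ is a transversal for the finite index normal subgroup $G_n$ of $G$. Take $t\in TD_n$ uniform and independent of $H$, and put
$$H_n=t^{-1}Ht,\qquad K_n=t^{-1}\varphi_n^{-1}(H\cap\Gamma_n)\,t.$$
Each $H_n$ has the law of $H$. As $H\cap\Gamma_n$ is an invariant random subgroup of $\Gamma_n$, parts (4), (2) and (3) of Lemma \ref{lem:basic} show that $K_n$ is co-sofic. It remains to check \eqref{eq:coupling} for an element $g=mq$, where $m\in N$ and $q\in Q$.

If $q\notin R$, then $q\notin RV^n$ for large $n$, and $g$ lies in neither $H_n$ nor $K_n$.

If $q\in R$, then $tgt^{-1}=(t\cdot m)q$ lies in $\Gamma_n$ whenever $t$ moves the finite support of $m$ into $Y_n$. In that event $\varphi_n$ fixes $tgt^{-1}$, so $g\notin H_n\triangle K_n$. Thus we need only show that $\PP(tx\in Y_n)\to1$ for each $x\in X$. Given $t_0\in T$, write $t_0x=rvz$ with $r\in R$, $v\in V$ and $z\in Z$. Then $t_0wx\in Y_n$ whenever $wv\in D_n$, and the proportion of such $w\in D_n$ tends to $1$.
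\end{proof}

\subsection*{Proofs of the positive results}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
The pair $(Q_H,C_H)$ is a conjugation invariant Borel function of $H$ with countably many values. By Lemma \ref{lem:basic}(1) we may condition on it, and so assume that it is a constant $(R,C)$. Then $R$ is admissible, and $[R:C]<\infty$ by Lemma \ref{lem:finite}.

Summing the lamps over each $C$-orbit gives a surjection $\pi:G\to B\wr_{C\backslash X}Q$. Its kernel $\sum_{c\in C}(c-1)N$ lies in $H$, so $H=\pi^{-1}(\pi(H))$. The group $R$ has finite orbits on $C\backslash X$. It remains admissible, because the new stabilizers $CS_x$ have the same images in $Q/R$ as the old ones. Hence $\pi(H)$ is co-sofic by Proposition \ref{prop:fold}, and $H$ is co-sofic by Lemma \ref{lem:basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:admissible} and \ref{thm:BLT}, it suffices to show that every $R\le Q$ is admissible. The subspaces of $W=(Q/R)\otimes\QQ$ spanned by the stabilizers lie in two chains
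$$0=A_0\le\dots\le A_p=W,\qquad0=A'_0\le\dots\le A'_{p'}=W.$$
We recall why two chains have a common adapted basis. Put $W_{ij}=A_i\cap A'_j$ and $d_{ij}=\dim W_{ij}$. For $i,j\ge1$ choose a basis of a complement to $W_{i-1,j}+W_{i,j-1}$ in $W_{ij}$. By induction, each $W_{ij}$ is spanned by chosen vectors. The number of chosen vectors is
$$\sum_{i,j\ge1}(d_{ij}-d_{i-1,j}-d_{i,j-1}+d_{i-1,j-1})=\dim W,$$
so they form the required basis.
\end{proof}

\begin{remark}\label{rem:gap}
The gap in \cite{LL} lies in Lemma 10.2 and the paragraph after its proof. There one fixes $R\le Q$ and a basis $\Sigma$ of the torsion-free part of $Q$. For arbitrarily large $n$ one writes $RQ^n=R\times V'$ and takes a $\Sigma$-box $I$ of side $n$, saturated by the torsion subgroup. The argument needs an $R$-invariant set $Y\subset X$ that meets every $V'$-orbit exactly once and contains $Ix$, for one point $x$ in each $Q$-orbit.

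Such sets exist only if $R$ is admissible. To see this, let $q,q'\in I$ satisfy $q^{-1}q'\in RS_xQ^n=RS_xV'$. Then $q'x$ and $rqx$ lie in one $V'$-orbit for some $r\in R$. Both lie in $Y$, so they are equal, and $q^{-1}q'\in RS_x$. Now suppose that $\sigma\in\Sigma$ has non-zero exponent in some $z\in RS_x$. For large $n$ one of $z\sigma^{\pm n}$ lies in $I^{-1}I$, and it follows that $\sigma^n\in RS_x$. So every $RS_x$ spans a $\Sigma$-coordinate subspace of $Q\otimes\QQ$. Let $U$ be the intersection of these subspaces. A basis of $U/(R\otimes\QQ)$, together with the image of $\Sigma\setminus U$, witnesses admissibility.

For example, let $(s,t)\in\ZZ^2$ translate three copies of $\ZZ$ by $s$, $t$ and $s+t$. The stabilizers are three distinct lines in a plane, so the trivial subgroup is not admissible and the required sets do not exist.
\end{remark}

\section{Local rules without periodic approximate solutions}\label{sec:rules}

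For real $z$, let $\{z\}$ be the fractional part, let $\|z\|$ be the distance to $\ZZ$, and let $e(z)=\exp(2\pi\sqrt{-1}\,z)$. Put $\beta=\sqrt{26}-5$. This number is irrational, and
$$1/\beta-\beta=10,\qquad0.09<\beta<0.1.$$

\subsection*{The rules}
A \emph{configuration} consists of sixteen functions
$$F_{ij}:\ZZ^2\to[0,1],\quad a_i,b,c:\ZZ\to[0,1],\quad k:\ZZ^2\to\{0,1\},\quad\ell:\ZZ\to\{0,1\},$$
where $1\le i,j\le3$. It is \emph{periodic} if, for some $n\ge1$, all these functions have period $n$ in each variable.

Given $q=(s_1,s_2,t_1,t_2)\in\ZZ^4$, write $s_3=s_1+s_2$ and $t_3=t_1+t_2$. The \emph{rules at $q$} are the following congruences modulo $1$, for $i=1,2,3$:
\begin{align}
a_1(s_1)+b(t_1)&\equiv c(s_1+t_1),\tag{R1}\\
F_{i1}(s_i,t_1)+F_{i2}(s_i,t_2)&\equiv F_{i3}(s_i,t_3),\tag{R2}\\
b(t_1+1)-b(t_1)&\equiv\beta,\tag{R3}\\
F_{i1}(s_i,t_1+1)-F_{i1}(s_i,t_1)&\equiv\beta a_i(s_i),\tag{R4}\\
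F_{11}(s_1,t_1)+F_{21}(s_2,t_1)-F_{31}(s_3,t_1)&\equiv k(s_1,s_2)\,b(t_1),\tag{R5}\\
F_{11}(s_1+1,t_1)-F_{11}(s_1,t_1)&\equiv-(10+\ell(s_1))\,b(t_1).\tag{R6}
\end{align}
The \emph{defect} at $q$ is the largest value of $\|\text{left side}-\text{right side}\|$ among these congruences. The \emph{mean defect} of a configuration of period $n$ is its average defect over $q\in(\ZZ/n)^4$.

\begin{lemma}\label{lem:solution}
Some configuration has defect zero everywhere.
\end{lemma}

\begin{proof}
Take $a_i(s)=b(s)=c(s)=\{\beta s\}$ and $F_{ij}(s,t)=\{\beta\{\beta s\}t\}$. Let $k$ and $\ell$ be the carries
$$k(s_1,s_2)=\{\beta s_1\}+\{\beta s_2\}-\{\beta s_3\},\qquad\ell(s)=\{\beta s\}+\beta-\{\beta(s+1)\}.$$
Rules (R1)--(R5) are immediate. The left side of (R6) is congruent to $\beta(\beta-\ell(s_1))t_1$. Since $\beta^2=1-10\beta$, this is congruent to $-(10+\ell(s_1))\beta t_1$.
\end{proof}

\begin{prop}\label{prop:robust}
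There is an $\varepsilon>0$ such that every periodic configuration has mean defect at least $\varepsilon$.
\end{prop}

We will show that a periodic configuration of small mean defect has a rational slope $\gamma$, close to $\beta$, for which $1/\gamma-\gamma$ is exactly an integer. The exactness comes from the orthogonality of characters.

\subsection*{Almost linear functions}
Fix $n$. Call the elements of $\frac1n\ZZ\cap(-\frac12,\frac12]$ \emph{frequencies}. Let $s$ and $t$ be independent and uniform in $\ZZ/n$.

\begin{lemma}\label{lem:fourier}
\leavevmode
\begin{enumerate}
\item Let $u,v,w:\ZZ/n\to\RR$ and $\delta=\EE\|u(s)+v(t)-w(s+t)\|$. There are a frequency $\gamma$ and numbers $\theta,\theta'$ such that
$$\EE\|u(s)-\gamma s-\theta\|\le2\sqrt\delta,\qquad\EE\|v(t)-\gamma t-\theta'\|\le2\sqrt\delta.$$
\item If $\alpha\in\frac1n\ZZ\setminus\ZZ$ and $\theta\in\RR$, then $\EE\|\alpha t+\theta\|\ge1/(2\pi)$.
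\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequalities $|1-e(z)|\le2\pi\|z\|$ and $1-\cos2\pi z\ge8\|z\|^2$. Part (2) follows from the first one, since $\EE\,e(\alpha t+\theta)=0$.

For (1), put $U(\gamma)=\EE\,e(u(s)-\gamma s)$, and define $V$ and $W$ likewise from $v$ and $w$. Each of the three has $\ell^2$-norm one on the set of frequencies, and
$$\sum_\gamma U(\gamma)V(\gamma)\overline{W(\gamma)}=\EE\,e(u(s)+v(t)-w(s+t)).$$
The right side has modulus at least $1-2\pi\delta$. Two applications of the Cauchy--Schwarz inequality give
$$1-4\pi\delta\le\Big|\sum UV\overline W\Big|^2\le\sum|UV|^2\le\max|UV|.$$
So for some $\gamma$ both $|U(\gamma)|$ and $|V(\gamma)|$ are at least $1-4\pi\delta$. Write $U(\gamma)=|U(\gamma)|e(\theta)$. Then
$$8\,\EE\|u(s)-\gamma s-\theta\|^2\le1-|U(\gamma)|\le4\pi\delta,$$
which gives the bound for $u$. The same argument applies to $v$.
\end{proof}

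\subsection*{Periodic configurations}

\begin{proof}[Proof of Proposition \ref{prop:robust}]
Suppose that some sequence of periodic configurations has mean defect tending to zero. We suppress the index of the sequence, on which the period $n$ and all objects below depend. The variables $s,t,s_1,s_2,t_1,t_2$ are independent and uniform in $\ZZ/n$. Write $A\approx A'$ if $\EE\|A-A'\|\to0$. Thus all the rules hold with $\approx$ in place of $\equiv$.

\emph{Step 1: frequencies.} By (R1) and Lemma \ref{lem:fourier}(1), there are a frequency $\gamma$ and constants $\theta,\theta'$ with
\begin{equation}\label{eq:ab}
a_1(s)\approx\gamma s+\theta,\qquad b(t)\approx\gamma t+\theta'.
\end{equation}
Apply the same lemma to (R2) for each fixed value of $s_i$, and average using the concavity of the square root. This gives frequencies $g_i(s)$ and numbers $\theta_i(s)$, indexed by $s\in\ZZ/n$, with
\begin{equation}\label{eq:F}
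F_{i1}(s,t)\approx g_i(s)t+\theta_i(s).
\end{equation}
We may substitute \eqref{eq:ab} and \eqref{eq:F} into the rules, because all arguments there are uniformly distributed and $b$ is multiplied only by bounded integers. Rules (R3) and (R4) become $\gamma\approx\beta$ and $g_i(s)\approx\beta a_i(s)$. In both cases the two sides differ by at most $0.6$, so these estimates hold in $\RR$ and not only modulo $1$:
\begin{equation}\label{eq:real}
\gamma\to\beta,\qquad\EE|g_i(s)-\beta a_i(s)|\to0.
\end{equation}

\emph{Step 2: exact relations.} Consider the following random elements of $\frac1n\ZZ$:
\begin{align*}
\alpha&=g_1(s_1)+g_2(s_2)-g_3(s_3)-k(s_1,s_2)\gamma,\\
\alpha'&=g_1(s_1+1)-g_1(s_1)+(10+\ell(s_1))\gamma.
\end{align*}
Rules (R5) and (R6) become $\alpha t_1+\zeta\approx0$ and $\alpha't_1+\zeta'\approx0$, where $\zeta$ and $\zeta'$ depend only on $(s_1,s_2)$. By Lemma \ref{lem:fourier}(2), applied for each fixed $(s_1,s_2)$, both $\alpha$ and $\alpha'$ are integers with probability tending to $1$.

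By \eqref{eq:real}, the distance from $\alpha$ to $[-2\beta,2\beta]$ tends to zero in probability, and so does the distance from $\alpha'$ to $[9\beta,12\beta]$. The only integers in these intervals are $0$ and $1$ respectively. Hence $\alpha=0$ and $\alpha'=1$ with probability tending to $1$.

We may assume that $\gamma>0$. Define $u_i:\ZZ/n\to\RR/\ZZ$ by $u_i=g_i/\gamma\bmod1$. Dividing the two relations by $\gamma$, we find $\eta\to0$ such that each of the equalities
\begin{gather}
u_1(s_1)+u_2(s_2)=u_3(s_1+s_2),\label{eq:blr}\\
u_1(s+1)-u_1(s)=1/\gamma\label{eq:step}
\end{gather}
in $\RR/\ZZ$ fails with probability at most $\eta$. Moreover $u_1(s)\approx a_1(s)$ by \eqref{eq:real}, so \eqref{eq:ab} gives
$$\rho:=\EE\|u_1(s)-\gamma s-\theta\|\to0.$$

\emph{Step 3: the slope.} Go far enough along the sequence that $\eta<1/5$ and $\eta+2\rho<1/4$. Let $h\in\ZZ$. Comparing \eqref{eq:blr} at $(s_1+h,s_2)$ and at $(s_1,s_2+h)$ shows that
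$$u_1(s_1+h)-u_1(s_1)=u_2(s_2+h)-u_2(s_2)$$
fails with probability at most $2\eta$. Fixing a suitable value of $s_2$, we obtain $\lambda(h)\in\RR/\ZZ$ such that
\begin{equation}\label{eq:lambda}
\PP\big(u_1(s+h)-u_1(s)\ne\lambda(h)\big)\le2\eta.
\end{equation}
In particular $\lambda(0)=0$. Since $5\eta<1$, there is an $s$ at which the equalities for $\lambda(h)$ and $\lambda(h+1)$ both hold while \eqref{eq:step} holds at $s+h$. Hence $\lambda(h+1)=\lambda(h)+1/\gamma$, and so $\lambda(h)=h/\gamma$ for all $h$.

On the other hand, $\EE\|u_1(s+h)-u_1(s)-h\gamma\|\le2\rho$. Together with \eqref{eq:lambda} and the bound $\|\cdot\|\le1/2$, this gives
$$\|h(1/\gamma-\gamma)\|\le\eta+2\rho<1/4\qquad\text{for all }h\in\ZZ.$$
Every non-trivial subgroup of $\RR/\ZZ$ has an element at distance at least $1/4$ from zero. Therefore $1/\gamma-\gamma$ is an integer. It tends to $1/\beta-\beta=10$, so it eventually equals $10$, and then $\gamma=\beta$. This is impossible, since $\gamma$ is rational.
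\end{proof}

\section{A permutational wreath product that is not stable}\label{sec:counter}

It remains to encode configurations as subgroups of a lamp group.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{The $Q$-set.} Let $Q=\ZZ^4$, and let $P$ be the disjoint union of the domains of the sixteen functions in a configuration. An element $q=(s_1,s_2,t_1,t_2)$ acts on these domains by the following translations:
$$\begin{array}{c|cccccc}
\text{function}&F_{ij}&a_i&b&c&k&\ell\\\hline
\text{translation}&(s_i,t_j)&s_i&t_1&s_1+t_1&(s_1,s_2)&s_1
\end{array}$$
The action is transitive on each domain. A configuration is a function $\omega$ on $P$, and its defect at $q$ equals the defect at $0$ of the translate $p\mapsto\omega(qp)$. A configuration fixed by a finite index subgroup of $Q$ is periodic.

Take $\varepsilon$ from Proposition \ref{prop:robust} and an integer $m\ge26/\varepsilon$. Let $\Sigma_p=\{0,1\}$ for $p$ in the domains of $k$ and $\ell$, and let $\Sigma_p=\{0,\frac1m,\frac2m,\dots,1\}$ for all other $p\in P$. Put
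$$\Omega=\prod_{p\in P}\Sigma_p,\qquad X=\{(p,\sigma):p\in P,\ \sigma\in\Sigma_p\}.$$
The group $Q$ acts on $X$ through the first coordinate, with finitely many orbits. Let $G=B\wr_XQ$. Let $\Delta:\Omega\to\RR$ be the defect at $0$. It depends on finitely many coordinates and so is continuous.

\emph{The invariant random subgroup.} Round the values of the configuration in Lemma \ref{lem:solution} down to multiples of $1/m$. The result lies in $\Omega$ and has defect at most $13/m\le\varepsilon/2$ everywhere. Its orbit closure carries a $Q$-invariant probability measure, since $Q$ is amenable. Sample $\omega$ from this measure and put
$$H_\omega=B^{(Y)}\le N,\qquad Y=\{(p,\omega(p)):p\in P\}.$$
The map $\omega\mapsto H_\omega$ is continuous and $Q$-equivariant, and $N$ normalizes every $H_\omega$. So the law $\mu$ of $H_\omega$ is conjugation invariant.

\emph{Failure of co-soficity.} Fix a non-zero $\xi\in B$. For an arbitrary subgroup $K\le G$ define $\omega_K\in\Omega$ by
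$$\omega_K(p)=\max\big(\{0\}\cup\{\sigma\in\Sigma_p:\xi_{(p,\sigma)}\in K\}\big).$$
The map $K\mapsto\omega_K$ is continuous and $Q$-equivariant, and it sends $H_\omega$ to $\omega$. Therefore $\Phi(K)=\Delta(\omega_K)$ is a continuous function on $\Sub(G)$ with
$$\int\Phi\,d\mu\le\varepsilon/2.$$

If $K$ has finite index, then $\omega_K$ is fixed by $K\cap Q$ and is therefore periodic. The average of $\Phi$ over the finitely many $Q$-conjugates of $K$ is the mean defect of $\omega_K$, which is at least $\varepsilon$. An invariant law $\nu$ concentrated on the countable set of finite index subgroups is a convex combination of uniform measures on such $Q$-orbits. Hence
$$\int\Phi\,d\nu\ge\varepsilon$$
for every such $\nu$, and $\mu$ is not co-sofic.

Finally, $G$ is finitely generated and metabelian, hence amenable. By Theorem \ref{thm:BLT} it is not permutation stable.
\end{proof}

\end{document}
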